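\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}

\title{Horseshoes and the divergence of action averages on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

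\begin{abstract}
We study the averages of the action function of an area-preserving $C^1$ diffeomorphism of the disk. Qu, Wang and Yan asked whether a topological horseshoe forces these averages to diverge at some point, and their limit to be discontinuous. We answer both questions positively, with no hyperbolicity assumption, for horseshoes given by a rectangle that crosses itself and for horseshoes whose itineraries correspond to disjoint connected sets. The same conclusions hold for maps that are pseudo-Anosov relative to a finite set. The case of an arbitrary horseshoe in the abstract sense remains open.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of an area-preserving map of the disk carry both topological information, in the way they wind around each other, and symplectic information, in their mean action. Since the work of Hutchings (\cite{hutchings}) there has been much interest in how the second depends on the first. For integrable maps the mean action exists at every point and varies continuously, and one expects both properties to be lost as soon as the dynamics becomes chaotic.

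Let $\D$ be the closed unit disk, let $\omega$ be the area form of total mass one, and let $\Diff^1_\omega(\D)$ be the group of $C^1$ diffeomorphisms that preserve $\omega$. The \textit{action function} of $f\in\Diff^1_\omega(\D)$ is a primitive $a$ of $f^*\lambda-\lambda$, where $\lambda=(x\,dy-y\,dx)/2\pi$. We write
\[
a_n=\sum_{j=0}^{n-1}a\circ f^j,\qquad a^\infty(z)=\lim_{n\to+\infty}\frac{a_n(z)}{n},
\]
and we denote by $E$ the set of points where this limit, the \textit{asymptotic action}, exists. The notion of chaos that has been compared with it is due to Le Calvez and Tal (\cite{LCT}).

\begin{definition}[Topological horseshoe]\label{def:top}
A compact set $Y\subset\D$, invariant by a power $f^r$, is a \textit{topological horseshoe} if there are a homeomorphism $T$ of a compact Hausdorff space $Z$ and factor maps $\pi_1$ from $(Z,T)$ onto $(Y,f^r)$ and $\pi_2$ from $(Z,T)$ onto a full shift $(\Sigma,\sigma)$ on at least two symbols, such that:
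\begin{enumerate}
\item the fibers of $\pi_1$ have bounded cardinality;
\item every periodic sequence of $\Sigma$ is the image of a periodic point of $T$ with the same period.
\end{enumerate}
We call $Y_s=\pi_1(\pi_2^{-1}(s))$ the set of points with \textit{itinerary} $s\in\Sigma$.
\end{definition}

Recently Qu, Wang and Yan (\cite[Theorem 1.1]{QWY}) proved that if $f\in\Diff^1_\omega(\D)$ has no topological horseshoe, then $a_n/n$ converges uniformly, so that $E=\D$ and $a^\infty$ is continuous. In the other direction, they showed that both properties fail if $f$ has a uniformly hyperbolic horseshoe. By Katok's theorem (\cite{katok}) this settles the matter in class $C^{1+\alpha}$. That theorem is not available in class $C^1$, and they asked whether a topological horseshoe is enough to imply that:
\begin{itemize}
\item[(Q1)] $E\neq\D$;
\item[(Q2)] $a^\infty:E\to\R$ is discontinuous at some point.
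\end{itemize}

Without hyperbolicity, orbits with the same itinerary need not approach each other and may have different mean actions. There are also no stable and unstable curves along which to integrate $\lambda$. Our aim is to show that preservation of area can replace the missing contraction.

We say that $f$ has a \textit{geometric horseshoe} if some power of $f$ stretches a rectangle twice across itself, in a purely topological sense made precise in Definition \ref{def:geom}. This is a variant of the crossing conditions of Burns--Weiss (\cite{BW}) and Kennedy--Yorke (\cite{KY}). We allow the rectangle to be immersed, since the rectangles that come from forcing theory lie in covering spaces (see \cite{LCT} and the appendix of \cite{piran}).

\begin{theoremA}
Let $f\in\Diff^1_\omega(\D)$ have a geometric horseshoe. Then the action averages diverge at some point of $\D$, and $a^\infty$ is discontinuous at some point of $E$.
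\end{theoremA}

Our second result finds geometric horseshoes in situations where no rectangle is given. We write $\lk(x,y)$ for the mean number of turns per iterate that two distinct periodic points make around each other.

\begin{theoremB}
Let $f\in\Diff^1_\omega(\D)$ satisfy one of the following conditions:
\begin{enumerate}
\item there are three interior periodic points such that $\lk(z_1,z_2)$, $\lk(z_1,z_3)$ and $\lk(z_2,z_3)$ are pairwise distinct;
\item a power of $f$ is isotopic to a pseudo-Anosov homeomorphism relative to a finite invariant subset of $\inte\D$;
\item $f$ has a topological horseshoe for which the sets $Y_s$ are connected and two of them are disjoint.
\end{enumerate}
Then $f$ has a geometric horseshoe. In particular, \textup{(Q1)} and \textup{(Q2)} hold for $f$.
\end{theoremB}

Note that condition (3) holds whenever a power of $f$ has an invariant set topologically conjugate to a full shift, which includes the hyperbolic horseshoes considered in \cite{QWY}. The disjointness requirement is automatic if either $\pi_1$ or $\pi_2$ is injective.

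These results do not settle (Q1) and (Q2) in the full generality of Definition \ref{def:top}. That definition allows the sets $Y_s$ to be disconnected, or to meet pairwise, and we do not know whether such a horseshoe can exist in the absence of a geometric one. By Theorem B, a counterexample to either question could not have any periodic orbit of pseudo-Anosov type.

The main tool of the paper is the expression of the action as an average of winding numbers, which we recall in Section \ref{sec:prelim}. In Section \ref{sec:geom} we define geometric horseshoes and construct strips whose area is exponentially small and which spiral at most linearly. Sections \ref{sec:A} and \ref{sec:B} contain the proofs of Theorems A and B.

\section{Preliminaries}\label{sec:prelim}

Angles will be measured in turns, so that arguments are defined modulo $\Z$. If $\gamma$ is a path in $\R^2\setminus\{y\}$, we write $\Delta(\gamma,y)$ for the total change of the argument of $\gamma(t)-y$. The Euclidean distance is denoted by $\dist$.

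\subsection{Winding numbers and the action}

Fix $f\in\Diff^1_\omega(\D)$ and an isotopy $(f_t)_{t\in[0,1]}$ from the identity to $f$, continuous in the $C^1$ topology. For $x\ne y$ let $W(x,y)$ be the total change of the argument of $f_t(x)-f_t(y)$. The function $W$ is symmetric, continuous and bounded on the complement of the diagonal (see \cite[Section 2]{QWY}). We set
\[
W_n(x,y)=\sum_{j=0}^{n-1}W(f^j(x),f^j(y)),\qquad b_n(x)=\int_{\D}W_n(x,y)\,d\omega(y).
\]
Then $|W_n|\le n\|W\|_\infty$, and $b_{n+m}=b_n+b_m\circ f^n$ because $f$ preserves $\omega$. If $x\neq y$ are fixed by $f^n$, then $W_n(x,y)$ is an integer and $\lk(x,y)=W_n(x,y)/n$.

Adding a constant to $a$ has no effect on (Q1) and (Q2). With the constant determined by the isotopy, we have the following estimate of Bechara Senior, Le Calvez and Pirnapasov.

\begin{theorem}[Theorem 4.1 in \cite{BLP}, as stated in Lemma 2.2 of \cite{QWY}]\label{teo:BLP}
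For every $z\in\D$ and every $n\ge1$ we have $|a_n(z)-b_n(z)|\le 8$.
\end{theorem}

We will also need two elementary bounds.

\begin{lemma}\label{lemma:spiral}
The following properties hold.
\begin{enumerate}
\item If $y\in\D$ and $\gamma$ is a path in $\D\setminus\{y\}$, then $|\Delta(f^n\circ\gamma,f^n(y))-\Delta(\gamma,y)|\le 2n\|W\|_\infty$.
\item If $\alpha:[0,1]\to\R^2$ is a $C^1$ immersion, there is $c>0$ such that $|\Delta(\alpha\circ\gamma,y)|\le c$ for every path $\gamma$ in $[0,1]$ and every point $y$ that is not on $\alpha\circ\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
t\mapsto \Delta(f^n\circ\gamma|_{[0,t]},f^n(y))-\Delta(\gamma|_{[0,t]},y)-W_n(\gamma(t),y)+W_n(\gamma(0),y)
\]
is continuous, takes integer values and vanishes at $0$. Hence it vanishes identically, which gives (1).

For (2) we may suppose that $\gamma$ is monotone. Divide $[0,1]$ into finitely many intervals on each of which $\alpha$ parametrizes a graph over a line. A path that lies in such a graph and avoids $y$ misses a half-line issued from $y$. Its argument therefore changes by less than one turn.
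\end{proof}

\subsection{Rectangles and crossing degrees}

A \textit{rectangle} is a closed topological disk whose boundary is divided into four consecutive arcs, called its left, lower, right and upper sides. The left and right sides are the \textit{vertical} ones, and the other two are the \textit{horizontal} ones. A \textit{horizontal path} is a path in the rectangle from the left side to the right side.

A \textit{horizontal crosscut} is an arc that joins the vertical sides, misses the horizontal sides, and meets the boundary only at its endpoints. Disjoint horizontal crosscuts are ordered from bottom to top, and two of them bound a closed rectangle that we call a \textit{horizontal strip}. Vertical crosscuts and vertical strips are defined in the same way.

Let $X$ be a rectangle, and let $O$ be a relatively open subset of $X$ whose closure misses the vertical sides. Let $u:\overline O\to[0,1]$ be continuous, with $u(\overline O\setminus O)\subset\{0,1\}$. Reducing $u$ modulo $\Z$ and extending it by $0$ gives a continuous map $e:X\to\R/\Z$ that vanishes on the vertical sides. For a horizontal path $\gamma$, the degree of the loop $e\circ\gamma$ does not depend on $\gamma$. We denote it by $\deg_X(O,u)$.

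\begin{lemma}\label{lemma:degree}
Suppose that $\deg_X(O,u)\ne0$. Then:
\begin{enumerate}
\item some connected component $O'$ of $O$ satisfies $\deg_X(O',u)\neq0$;
\item every horizontal path has a subpath that lies in $O$ except for its endpoints, at which $u$ takes the two values $0$ and $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component $O'$ is relatively open and satisfies $\overline{O'}\setminus O'\subset\overline O\setminus O$, so its degree is defined. Let $\gamma$ be a horizontal path. To each component $(t,t')$ of $\gamma^{-1}(O)$ we associate the number $u(\gamma(t'))-u(\gamma(t))\in\{-1,0,1\}$. By uniform continuity, $u\circ\gamma$ takes the value $1/2$ on only finitely many of these intervals. Hence only finitely many of the numbers are non-zero, and their sum is the degree. Both items follow.
\end{proof}

\section{Geometric horseshoes}\label{sec:geom}

\subsection{Branches}

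Let $R=[0,1]^2$ and let $\pr_1$ be the first coordinate.

\begin{definition}\label{def:branch}
A \textit{branch} is a pair $(O,g)$, where $O$ is relatively open in $R$ and $g:\overline O\to R$ is continuous and injective, such that:
\begin{enumerate}
\item $\overline O$ misses the vertical sides of $R$, and $g(\overline O)$ misses the horizontal sides;
\item $g(\overline O\setminus O)$ is contained in the vertical sides;
\item $\deg_R(O,\pr_1\circ g)\neq0$.
\end{enumerate}
We call $\overline O$ the \textit{domain} of the branch and $g(\overline O)$ its \textit{image}. Two branches are \textit{disjoint} if their domains are disjoint and their images are disjoint. A branch is \textit{connected} if $O$ is connected.
\end{definition}

\begin{definition}[Geometric horseshoe]\label{def:geom}
We say that $f$ has a \textit{geometric horseshoe} if there are a $C^1$ immersion $p:R\to\D$, an integer $m\ge1$ and two disjoint branches, each of which satisfies $p\circ g=f^m\circ p$ on its domain.
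\end{definition}

\begin{lemma}\label{lemma:composition}
Let $(O,g)$ and $(O',g')$ be branches, and let $O''=O\cap g^{-1}(O')$. Then $(O'',g'\circ g)$ is a branch.
\end{lemma}

\begin{proof}
Condition (1) is clear. Since $g(\overline{O''})\subset\overline{O'}$ misses the vertical sides, we have $\overline{O''}\subset O$. Thus $g$ sends $\overline{O''}\setminus O''$ into $\overline{O'}\setminus O'$, and (2) follows.

Let $e,e',e''$ be the maps to $\R/\Z$ associated with the three pairs, and let $d,d'$ be the degrees of the first two. The map $e''$ equals $e'\circ g$ on $\overline O$ and $0$ elsewhere. Now $e'$ is homotopic to $d'\pr_1$ modulo $\Z$, through maps that vanish on the vertical sides. Composing this homotopy with $g$ and extending it by $0$, we get a homotopy of the same kind from $e''$ to $d'e$. So the degree of $e''$ is $dd'\neq0$.
\end{proof}

Suppose that we are given a finite family of pairwise disjoint branches. For each word $w$ in this family, we compose the corresponding branches in order and then use Lemma \ref{lemma:degree} to pass to a connected branch. We denote it by $g_w:K_w\to K'_w$. Its domain $K_w$ is a continuum contained in the domain of the first letter, and its image $K'_w$ is a continuum contained in the image of the last letter. Distinct words of the same length give disjoint branches.

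\begin{lemma}\label{lemma:arcs}
Let $g:K\to K'$ be a branch. Then $K$ contains a vertical crosscut of $R$ whose image by $g$ lies in $\{1/2\}\times[0,1]$. Moreover, $K'$ contains a horizontal crosscut of $R$ that is the image of a subsegment of $[0,1]\times\{1/2\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:degree}, the compact set $g^{-1}(\{1/2\}\times[0,1])$ meets every horizontal path. So it contains a continuum that meets both horizontal sides. This continuum is an arc, because $g$ embeds it in a segment, and a minimal subarc joining these sides is a vertical crosscut. For the second assertion, apply Lemma \ref{lemma:degree} to the path $[0,1]\times\{1/2\}$ and pass again to a minimal subarc.
\end{proof}

We call these arcs the \textit{reference crosscuts} of the branch.

\subsection{Thin strips}

\begin{proposition}\label{prop:strips}
Let $f$ have a geometric horseshoe with immersion $p$. There are constants $C,\delta>0$ with the following property. For every large $n$ there exist an integer $1\le N\le Cn$, two connected branches $g_i:K_i\to K_i'$, vertical strips $H_i$ and horizontal strips $V_i$, for $i=0,1$, such that:
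\begin{enumerate}
\item $p\circ g_i=f^N\circ p$ on $K_i$;
\item $K_i$ lies in $H_i$ and misses its vertical sides, and $K'_i\subset V_i$;
\item $\dist(H_0,H_1)\ge2\delta$, $\dist(V_0,V_1)\ge2\delta$, and $V_0$ is below $V_1$;
\item the set $U=p(H_0\cup H_1\cup V_0\cup V_1)$ satisfies $\omega(U)\le C4^{-n}$;
\item if $y\in\D\setminus U$ and $\gamma$ is a path in one of the four strips, then $|\Delta(p\circ\gamma,y)|\le Cn$.
\end{enumerate}
\end{proposition}

\begin{proof}
The words of length two in the given branches provide four disjoint connected branches, which we take as a new alphabet. Their vertical reference crosscuts are ordered from left to right. The closed region to the left of the second crosscut is at positive distance from the closed region to the right of the third. The same holds for the regions below the second and above the third horizontal reference crosscut. Let $2\delta$ be the smaller of these two distances.

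Let $\mathcal W_0$ be the set of words of length $n$ that begin with the letter whose domain is leftmost and end with the letter whose image is lowest. Define $\mathcal W_1$ likewise, with the rightmost domain and the highest image. Each set has $4^{n-2}$ elements, and all the corresponding branches satisfy (1) with $N=2mn$.

Fix $i$, and order both the vertical and the horizontal reference crosscuts of the words of $\mathcal W_i$. Discard the words, at most four in number, that are first or last in one of the two orders. For any other word $w$, let $H_w$ be the strip between the two vertical crosscuts adjacent to that of $w$. Let $V_w$ be the strip between the two horizontal crosscuts adjacent to that of $w$. The continuum $K_w$ contains the reference crosscut of $w$ and misses the adjacent ones, and the same is true of $K_w'$. This gives (2) for every such $w$. By the choice of the first and last letters, (3) holds for any pair of such words in $\mathcal W_0\times\mathcal W_1$.

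As $w$ runs over $\mathcal W_i$, a point of $R$ lies in at most three of the $H_w$ and in at most three of the $V_w$. Therefore
\[
\sum_w\big(\omega(p(H_w))+\omega(p(V_w))\big)\le6\int_R|p^*\omega|.
\]
We choose in each $\mathcal W_i$ a word for which the summand is smallest, and we name its branch and strips $g_i,H_i,V_i$. This gives (4).

Finally, let $X$ be one of the four strips and let $y\in\D\setminus U$. Since $X$ is a disk, the argument of $p(x)-y$ has a continuous determination on $X$. Since $p$ is a local homeomorphism, this determination has no local extremum in the interior of $X$. Its oscillation on $X$ is thus at most the sum of its oscillations on the four sides of $X$.

Let $c$ be a constant given by Lemma \ref{lemma:spiral}(2) for the restrictions of $p$ to the four sides and the two middle segments of $R$. Two sides of $X$ lie in $\partial R$ and contribute at most $c$ each. The other two are reference crosscuts of words of length $n$. Their projections are carried by $f^{N}$ or $f^{-N}$ into the projection of a middle segment. By Lemma \ref{lemma:spiral}(1) they contribute at most $c+2N\|W\|_\infty$ each. This proves (5).
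\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The main step is to find orbits whose action can be read from their itinerary, with an error smaller than the difference between the symbols.

\begin{proposition}\label{prop:main}
Let $f$ have a geometric horseshoe. Then there are a homeomorphism $T$ of a compact metric space $\Lambda$, an integer $q\ge1$, a continuous map $\pi:\Lambda\to\D$ with $\pi\circ T=f^q\circ\pi$, and a factor map $\zeta\mapsto(t_k(\zeta))_{k\in\Z}$ onto the shift $\{0,1\}^\Z$, with the following property. For some real numbers $\alpha_0,\alpha_1,\varepsilon,C_0$ with $|\alpha_0-\alpha_1|>2\varepsilon>0$,
\begin{equation}\label{eq:main}
\Big|\frac{a_{q\ell}(\pi(\zeta))}{q\ell}-\frac1\ell\sum_{k=0}^{\ell-1}\alpha_{t_k(\zeta)}\Big|\le\varepsilon+\frac{C_0}{\ell}
\qquad\text{for all }\zeta\in\Lambda\text{ and }\ell\ge1.
\end{equation}
\end{proposition}

The difference between $\alpha_0$ and $\alpha_1$ will come from the area of a quadrilateral. In the hyperbolic setting this is the classical mechanism behind the non-integrability of the stable and unstable directions of contact flows (see \cite{KB}). Here the strips of Proposition \ref{prop:strips} take the place of the invariant manifolds.

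We keep the notation of that proposition and write $F=f^N$. Since $p$ is an immersion, there is $\kappa>0$ such that the image by $p$ of every ball of radius $\delta$ contained in $R$ has area at least $\kappa$. Note that $\kappa$ does not depend on $n$. We need two lemmas.

\begin{lemma}\label{lemma:junction}
There are continua $J_{ij}\subset V_i\cap H_j$ and points $z_{ij}\in J_{ij}$, for $i,j\in\{0,1\}$, such that:
\begin{enumerate}
\item for every $s\in\{0,1\}^\Z$ there is a sequence $(x_k)_{k\in\Z}$ with
\begin{equation}\label{eq:orbit}
x_k\in J_{s_{k-1}s_k}\cap K_{s_k},\qquad x_{k+1}=g_{s_k}(x_k);
\end{equation}
\item there are arcs $h_i\subset V_i$ from $z_{i0}$ to $z_{i1}$ and arcs $v_j\subset H_j$ from $z_{0j}$ to $z_{1j}$ such that $\Gamma=h_0v_1h_1^{-1}v_0^{-1}$ is a Jordan curve whose interior contains an open ball of radius $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
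Let $H_j^\circ$ be $H_j$ without its vertical sides. Choose a continuous function $u_j:R\to[0,1]$ that equals $0$ to the left of $H_j^\circ$, equals $1$ to its right, and takes values in $(0,1)$ on $H_j^\circ$. We call the lower side of $V_0$ and the upper side of $V_1$ their \textit{outer sides}. Let $B$ be the horizontal strip between the outer sides, so that $V_0\cup V_1\subset B$.

We have $\deg_B(B\cap H_j^\circ,u_j)=1$, so some component $G_j$ of $B\cap H_j^\circ$ has non-zero degree. Computing along the outer side of $V_i$ gives
\[
\deg_{V_i}(G_j\cap V_i,u_j)=\deg_B(G_j,u_j)\neq0.
\]
Let $O_{ij}$ be a component of $G_j\cap V_i$ with non-zero degree, and let $J_{ij}=\overline{O_{ij}}$. By Lemma \ref{lemma:degree}, $O_{ij}$ meets the outer side of $V_i$. We take $z_{ij}$ in this intersection.

By the same lemma, every horizontal path in $V_i$ has a subpath $\gamma$ in $J_{ij}$ that joins the vertical sides of $H_j$. Up to orientation, $\gamma$ can be extended to a horizontal path of $R$ by adding two paths that avoid $K_j$. Hence $\gamma$ has a subpath in $K_j$ whose image by $g_j$ is, up to orientation, a horizontal path in $V_j$. Repeating this argument, we solve \eqref{eq:orbit} on any finite interval of indices. Item (1) follows by compactness.

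Let $h_i$ be the arc from $z_{i0}$ to $z_{i1}$ in the outer side of $V_i$. The set $G_j$ is connected and relatively open in the disk $B$. So it contains an arc $v_j$ from $z_{0j}$ to $z_{1j}$ that meets $\partial B$ only at its endpoints. Thus $\Gamma$ is a Jordan curve, and it bounds a rectangle $Q\subset B$.

The function $\dist(\cdot,h_0)-\delta$ is negative on $h_0$ and positive on $h_1$. The function $\dist(\cdot,v_0)-\delta$ is negative on $v_0$ and positive on $v_1$. By the Poincar\'e--Miranda Theorem they have a common zero in $Q$. This point is at distance at least $\delta$ from all four sides.
\end{proof}

\begin{lemma}\label{lemma:potential}
There are real numbers $\beta_i$ and $c_{ij}$, and a bounded function $\Phi_X:X\to\R$ on each of the four strips $X$, such that:
\begin{enumerate}
\item $\Phi_{V_i}-\Phi_{H_j}=c_{ij}$ on $J_{ij}$;
\item $|b_N(p(x))-\beta_i-\Phi_{V_i}(g_i(x))+\Phi_{H_i}(x)|\le C'n4^{-n}$ for $x\in K_i$, where $C'>0$ does not depend on $n$;
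\item $|c_{01}+c_{10}-c_{00}-c_{11}|\ge\kappa-\omega(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\D\setminus U$, and fix a base point in each strip $X$. For $x\in X$ and $y\in G$ set $\theta_X(x,y)=\Delta(p\circ\gamma,y)$, where $\gamma$ is any path in $X$ from the base point to $x$. This is well defined because $X$ is simply connected. The function $\theta_X$ is continuous and bounded by $Cn$. Define
\[
\Phi_X(x)=\int_G\theta_X(x,y)\,d\omega(y).
\]

For fixed $y\in G$, the function $\theta_{V_i}(\cdot,y)-\theta_{H_j}(\cdot,y)$ is constant modulo $\Z$ on $V_i\cap H_j$. Hence it is constant on the continuum $J_{ij}$, and integration gives (1).

Now let $y\in G\cap F^{-1}(G)$. The function
\[
x\mapsto W_N(p(x),y)-\theta_{V_i}(g_i(x),F(y))+\theta_{H_i}(x,y)
\]
is also continuous and constant modulo $\Z$. So it is constant on the continuum $K_i$. Let $\beta_i$ be its integral over $y\in G\cap F^{-1}(G)$. We enlarge the domain of integration to $\D$ in the first term, to $F^{-1}(G)$ in the second and to $G$ in the third. Since $F$ preserves $\omega$, the result is
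\[
b_N(p(x))-\Phi_{V_i}(g_i(x))+\Phi_{H_i}(x).
\]
It differs from $\beta_i$ by at most $2\omega(U)(N\|W\|_\infty+2Cn)$, which proves (2).

Finally, adding the contributions of the four sides of $\Gamma$ and using (1), we obtain
\[
\int_G\Delta(p\circ\Gamma,y)\,d\omega(y)=c_{01}+c_{10}-c_{00}-c_{11}.
\]
The Jacobian of $p$ has constant sign. So, up to a sign that does not depend on $y$, the integrand is the number of preimages of $y$ inside $\Gamma$. By Lemma \ref{lemma:junction}(2), this number is at least one on a subset of $G$ of area at least $\kappa-\omega(U)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $n$ so large that $\omega(U)\le\kappa/2$ and $\eta=C'n4^{-n}<\kappa/8$. Set $\psi(i,j)=\beta_i+c_{ij}$. If $(s,(x_k))$ satisfies \eqref{eq:orbit}, then Lemma \ref{lemma:potential} gives
\[
\big|b_N(p(x_k))-\psi(s_k,s_{k+1})-\Phi_{H_{s_{k+1}}}(x_{k+1})+\Phi_{H_{s_k}}(x_k)\big|\le\eta.
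\]
We add these inequalities and use Theorem \ref{teo:BLP}. For a constant $C_1$ that depends neither on the sequence nor on $\ell\geq1$, we get
\begin{equation}\label{eq:sum}
\Big|a_{N\ell}(p(x_0))-\sum_{k=0}^{\ell-1}\psi(s_k,s_{k+1})\Big|\le\ell\eta+C_1.
\end{equation}

Let $\psi_*=(\psi(0,1)+\psi(1,0))/2$. By Lemma \ref{lemma:potential}(3) we have $|\psi(0,0)+\psi(1,1)-2\psi_*|\ge\kappa/2$. So there is $i$ such that $|\psi(i,i)-\psi_*|\ge\kappa/4$.

Let $\Lambda\subset\{0,1\}^\Z\times R^\Z$ be the compact set of solutions of \eqref{eq:orbit} with $s_{2k}=i$ for all $k$. Let $T$ be the square of the shift, let $q=2N$, and let $\pi(s,(x_k))=p(x_0)$. Put $t_k=0$ if $s_{2k+1}=i$, and $t_k=1$ otherwise. Every sequence $(t_k)$ occurs, by Lemma \ref{lemma:junction}(1). Then \eqref{eq:sum} gives \eqref{eq:main} with
\[
\alpha_0=\psi(i,i)/N,\qquad \alpha_1=\psi_*/N,\qquad \varepsilon=\eta/N,
\]
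and $|\alpha_0-\alpha_1|\ge\kappa/(4N)>2\varepsilon$.
\end{proof}

\begin{theoremA}
Let $f\in\Diff^1_\omega(\D)$ have a geometric horseshoe. Then the action averages diverge at some point of $\D$, and $a^\infty$ is discontinuous at some point of $E$.
\end{theoremA}

\noindent\textit{Proof.} We use the notation of Proposition \ref{prop:main}, and treat the two conclusions separately.

\subsection{A point of divergence}
Choose $\zeta\in\Lambda$ such that the proportion of ones among $t_0(\zeta),\dots,t_{\ell-1}(\zeta)$ accumulates at both $0$ and $1$. By \eqref{eq:main}, the action averages at $\pi(\zeta)$ have an accumulation point within $\varepsilon$ of $\alpha_0$ and another within $\varepsilon$ of $\alpha_1$. These are distinct, so $\pi(\zeta)\notin E$.

\subsection{A point of discontinuity}
Both $E$ and $a^\infty$ are invariant by $f$. Also, by Birkhoff's Ergodic Theorem and the boundedness of $a$, every non-empty compact $T$-invariant subset of $\Lambda$ meets $\pi^{-1}(E)$.

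For $k\geq1$, consider the periodic sequence that repeats a block of $2k+1$ zeros followed by $k^2$ ones. The previous remark provides $\zeta_k\in\pi^{-1}(E)$ lying over the orbit of this sequence. By \eqref{eq:main},
\[
\limsup_{k\to+\infty}|a^\infty(\pi(\zeta_k))-\alpha_1|\le\varepsilon.
\]
The compact invariant set
\[
\Omega=\bigcap_{l\ge1}\overline{\{T^j(\zeta_k)\;|\;k\ge l,\ j\in\Z\}}
\]
meets the fiber over the zero sequence. Hence there is $\zeta\in\Omega\cap\pi^{-1}(E)$ in that fiber, and it satisfies $|a^\infty(\pi(\zeta))-\alpha_0|\le\varepsilon$. But $\pi(\zeta)$ is a limit of iterates of points $\pi(\zeta_k)$ with $k\to+\infty$. Since $|\alpha_0-\alpha_1|>2\varepsilon$, the function $a^\infty$ is discontinuous at $\pi(\zeta)$.\qed

\begin{remark}
Apart from the comparison of $a_n$ with $b_n$, the differentiability of $f$ was used only to bound $W$. Theorem A therefore also holds for area-preserving homeomorphisms isotopic to the identity for which $W$ is bounded, taking $b_1$ as the action function.
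\end{remark}

\section{Proof of Theorem B}\label{sec:B}

We say that three distinct interior periodic points form a \textit{scalene triple} if their three mutual linking numbers are pairwise distinct. With this terminology, what remains to be proved is the following.

\begin{theoremB}
Let $f\in\Diff^1_\omega(\D)$ satisfy one of the following conditions:
\begin{enumerate}
\item $f$ has a scalene triple;
\item a power of $f$ is isotopic to a pseudo-Anosov homeomorphism relative to a finite invariant subset of $\inte\D$;
\item $f$ has a topological horseshoe for which the sets $Y_s$ are connected and two of them are disjoint.
\end{enumerate}
Then $f$ has a geometric horseshoe.
\end{theoremB}

\noindent\textit{Proof.} We first deal with case (1), and then show that each of (2) and (3) implies (1).

\subsection{If $f$ has a scalene triple}
The use of the linking of three fixed points to force chaotic behavior goes back to Matsuoka (\cite{matsuoka}). The comparison of a lift with its linear part is due to Franks (\cite{franks}).

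Let $h$ be a power of $f$ that fixes the points $z_1,z_2,z_3$ of the triple. Collapsing $\partial\D$ to a point $\infty$, we regard $h$ as a homeomorphism of a sphere with four marked fixed points. We identify this sphere with the quotient of $\R^2$ by the group of maps $x\mapsto\pm x+v$, with $v\in2\Z^2$. We do so in such a way that the projection $P$ sends $\Z^2$ onto the marked points, and is a smooth immersion of $\R^2\setminus\Z^2$ in $\inte\D$.

The map $h$ has a lift $\tilde h$ to $\R^2$, and there is $A\in\operatorname{SL}(2,\Z)$, congruent to the identity modulo $2$, such that $\tilde h(x+v)=\tilde h(x)+Av$ for $v\in2\Z^2$. If $A$ is not hyperbolic, then $h$ is isotopic relative to the marked points to a power, possibly trivial, of a Dehn twist about a curve that surrounds exactly two of the $z_i$ (see \cite[Section 2.2.5]{FM}). These two points then have the same linking number with the third one, since a twist about $\partial\D$ changes all linking numbers by the same amount. This is excluded by hypothesis, so $A$ is hyperbolic.

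Replacing $h$ by $h^2$, we choose linear coordinates $(\xi_1,\xi_2)$ in which $A$ is diagonal, with entries $\mu>1$ and $\mu^{-1}$. Since $\tilde h-A$ is bounded, there is $M>0$ such that, for all $x$ and all $n\geq1$,
\begin{equation}\label{eq:lift}
|\xi_1(\tilde h^n(x))-\mu^n\xi_1(x)|\le M\mu^n,\qquad
|\xi_2(\tilde h^n(x))-\mu^{-n}\xi_2(x)|\le M.
\end{equation}
Let $v_0=0$, and choose $v_1\in2\Z^2$ with both coordinates larger than $2M+2$ in absolute value. Take $L>\max_j|\xi_j(v_1)|+M+1$, and let $R_0=[-L,L]^2$ in these coordinates. For a large $n$ we set
\[
g_i(x)=\tilde h^n(x-v_i)+v_i,\qquad O_i=\{x\in R_0\;|\;|\xi_1(g_i(x))|<L\}.
\]
Each $g_i$ is a lift of $h^n$. By \eqref{eq:lift}, if $|\xi_1(x-v_i)|\ge M+1$, then $\xi_1(g_i(x))$ has the sign of $\xi_1(x-v_i)$ and absolute value larger than $L$. Moreover, $|\xi_2(g_i(x)-v_i)|\le M+1$ on $R_0$. It follows that $(O_0,g_0)$ and $(O_1,g_1)$ are disjoint branches of $R_0$, of degree one.

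It remains to remove the finitely many points of $R_0\cap\Z^2$. For each $k$, the words of length $k$ give $2^k$ disjoint connected branches. Divide their horizontal reference crosscuts into groups of four consecutive ones. The strips between the first and last crosscuts of these groups are disjoint, so for large $k$ one of them misses $\Z^2$. This strip contains the images of the two middle branches of its group, and they miss its horizontal sides.

Approximating these sides by smooth arcs perpendicular to $\partial R_0$, we obtain a strip $R_1$ with the same properties that is diffeomorphic to a square. Horizontal paths of $R_1$ are horizontal paths of $R_0$. Hence the restrictions of the two middle branches to $R_1$ are disjoint branches of $R_1$. Together with $P|_{R_1}$, they form a geometric horseshoe.

\subsection{If a power of $f$ is pseudo-Anosov relative to a finite set}
Let $h=f^r$ be isotopic to a pseudo-Anosov map $\varphi$ relative to $\{z_1,\dots,z_d\}$. Necessarily $d\ge3$, and we may suppose that $h$ fixes each $z_i$. Since $h$ is $C^1$, we can blow up the $z_i$ to circles and regard $h$ and $\varphi$ as isotopic homeomorphisms of a compact surface. Let $\mathcal M$ be their common mapping torus.

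The space $H_1(\mathcal M;\R)$ has dimension $d+1$. It has linear coordinates $(\tau,\nu_1,\dots,\nu_d)$ in which the loop traced by an interior fixed point $x$ of $h^k$ has $\tau=k$ and $\nu_i=W_{rk}(x,z_i)$. Let $\nu=W_r(z_1,z_2)$. Consider the three hyperplanes
\[
\{\nu_1=\nu_2\},\qquad\{\nu_1=\nu\tau\},\qquad\{\nu_2=\nu\tau\},
\]
together with the images of the homology of the boundary tori, which have dimension at most two. These are finitely many proper subspaces.

By results of Fried (\cite{fried1}, \cite{fried2}), the rays through the classes of the closed orbits of the suspension of $\varphi$ are dense in a convex cone with non-empty interior. So some $\varphi^k$ has a non-singular interior fixed point whose class lies in none of these subspaces. Such a point forms an essential Nielsen class by itself (see \cite{JG}). Therefore $h^k$ has a fixed point $x$ with the same homology class. This point is not on the boundary, and $(x,z_1,z_2)$ is a scalene triple.

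\subsection{If the sets $Y_s$ are connected}
Write $h=f^r$, so that $h(Y_s)=Y_{\sigma(s)}$. We begin by simplifying the horseshoe.

\begin{lemma}\label{lemma:reduction}
After replacing $h$ by a power and $Y$ by a subset, we may suppose that the alphabet has four letters and that there are disjoint closed disks $D_c\subset\inte\D$, one for each letter $c$, with $Y_s\subset D_{s_0}$ for all $s$. The sets $Y_s$ are still continua, and $Y_s$ contains a fixed point of $h^n$ whenever $\sigma^n(s)=s$.
\end{lemma}

\begin{proof}
By compactness of $Z$, every open set that contains $Y_s$ also contains $Y_t$ for all $t$ near $s$. Suppose that $Y_{s^1},\dots,Y_{s^j}$ lie in disjoint open sets $U_1,\dots,U_j$. Then for large $k$ we have $Y_t\subset U_i$ whenever $t$ agrees with $s^i$ on $[-k,k]$. The concatenations of these $j$ central blocks form a full shift for $\sigma^{2k+1}$, to which we can restrict the horseshoe. Applying this to the two disjoint sets in the hypothesis, we may suppose that all the $Y_s$ are pairwise disjoint.

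The set of $s$ such that $Y_s$ meets $\partial\D$ is then either empty or a factor of a subsystem of a circle homeomorphism. It has zero entropy, so it is a proper closed subset of $\Sigma$. We can therefore choose four non-periodic sequences outside it.

We claim that $Y_s$ does not separate the plane if $s$ is not periodic. Let $B_s$ be the union of the bounded components of $\R^2\setminus Y_s$, so that $h(B_s)=B_{\sigma(s)}$. If $s\ne t$ and $B_s$ meets $B_t$, then up to exchanging $s$ and $t$ the compact set $Y_t\cup B_t$ lies in the open set $B_s$. In that case $\omega(B_t)<\omega(B_s)$. So along the orbit of a non-periodic sequence the sets $B_s$, which have equal areas, are pairwise disjoint. Hence they are empty, as claimed.

The four chosen continua thus lie in the interiors of disjoint closed disks contained in $\inte\D$. A second application of the first paragraph proves the lemma.
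\end{proof}

\noindent\textit{Continuation of the proof of Theorem B.} Let $\mathcal X$ be the compact set of pairs $(s,t)$ such that $s_k\ne t_k$ for all $k$. On each product $D_c\times D_{c'}$ with $c\neq c'$, fix a continuous determination $\theta(x,y)$ of the argument of $x-y$. The function
\[
W_r(x,y)+\theta(x,y)-\theta(h(x),h(y))
\]
is continuous and integer-valued on the compact union of the sets $Y_s\times Y_t$, with $(s,t)\in\mathcal X$. Since these sets are connected, it descends to a continuous function $\chi:\mathcal X\to\Z$. This function depends only on the coordinates in some interval $[-l,l]$. If $(s,t)\in\mathcal X$, and if $x\in Y_s$ and $y\in Y_t$ are fixed by $h^n$, then
\begin{equation}\label{eq:chi}
W_{rn}(x,y)=\sum_{j=0}^{n-1}\chi(\sigma^j(s),\sigma^j(t)).
\end{equation}

A \textit{route} is a finite cyclic sequence of ordered triples of distinct letters. If we repeat each triple $M=2l+1$ times, a route of length $k$ defines three sequences of period $kM$. Let $\ell=(\ell_{12},\ell_{13},\ell_{23})\in\Z^3$ consist of the three sums \eqref{eq:chi} for these sequences, with $n=kM$. Splitting the sums at the midpoints of the blocks, we see that $\ell$ is a sum of terms each of which depends only on two consecutive triples of the route. Consequently, if we concatenate two routes at a common triple, their vectors add.

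Suppose, for a contradiction, that $f$ has no scalene triple. The vectors of the routes through a fixed base triple then form a semigroup contained in the union of the three planes on which two coordinates agree. This semigroup lies in a single one of the planes. Indeed, otherwise we choose an element outside each plane. The product of the three defining linear forms, evaluated on linear combinations of these elements, is a non-zero polynomial in the coefficients. It cannot vanish at all triples of positive integers.

Any route can be concatenated with a route through the base triple, so by subtraction its vector lies in that same plane. Since the three strands of a route may be permuted, we conclude that
\[
\ell_{12}=\ell_{13}=\ell_{23}\qquad\text{for every route.}
\]

Call the letters $\mathtt a,\mathtt b,\mathtt c,\mathtt d$. Consider the routes $((\mathtt a,\mathtt b,\mathtt c),(\mathtt b,\mathtt a,\mathtt c))$ and $((\mathtt a,\mathtt d,\mathtt c),(\mathtt b,\mathtt d,\mathtt c))$, with vectors $\ell$ and $\ell'$. They have the same first and third strands, so
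\[
\ell_{12}=\ell_{13}=\ell'_{13}=\ell'_{23}=2M\chi(\mathtt d^\infty,\mathtt c^\infty).
\]
In particular $\ell_{12}$ is even. On the other hand, let $x$ be a fixed point of $h^{2M}$ whose itinerary is the first strand of the first route. The itinerary of $y=h^M(x)$ is the second strand. Since $h^M$ exchanges $x$ and $y$, we have $W_{rM}(x,y)\in\frac12+\Z$. By the symmetry of $W$, the number $\ell_{12}=2W_{rM}(x,y)$ is odd. This contradiction shows that $f$ has a scalene triple, and completes the proof.\qed

\begin{thebibliography}{QWY26}

\bibitem[BLP]{BLP} D. Bechara Senior, P. Le Calvez and A. Pirnapasov, \emph{The asymptotic mean action and the asymptotic linking number for pseudo-rotations}, preprint.

\bibitem[BW95]{BW} K. Burns and H. Weiss, \emph{A geometric criterion for positive topological entropy}, Comm. Math. Phys. \textbf{172} (1995), 95--118.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

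\bibitem[Fra70]{franks} J. Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. \textbf{14} (1970), 61--93.

\bibitem[Fri82a]{fried1} D. Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982), 353--371.

\bibitem[Fri82b]{fried2} D. Fried, \emph{Flow equivalence, hyperbolic systems and a new zeta function for flows}, Comment. Math. Helv. \textbf{57} (1982), 237--259.

\bibitem[Hut16]{hutchings} M. Hutchings, \emph{Mean action and the Calabi invariant}, J. Mod. Dyn. \textbf{10} (2016), 511--539.

\bibitem[JG93]{JG} B. Jiang and J. Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. \textbf{160} (1993), 67--89.

\bibitem[Kat80]{katok} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem[KB94]{KB} A. Katok and K. Burns, \emph{Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 757--785.

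\bibitem[KY01]{KY} J. Kennedy and J. A. Yorke, \emph{Topological horseshoes}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2513--2530.

\bibitem[LCT22]{LCT} P. Le Calvez and F. A. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. \textbf{171} (2022), 2519--2626.

\bibitem[Mat83]{matsuoka} T. Matsuoka, \emph{The number and linking of periodic solutions of periodic systems}, Invent. Math. \textbf{70} (1983), 319--340.

\bibitem[Pir26]{piran} F. Pir\'an, \emph{Chaotic seas and instability regions in the annulus}, arXiv:2612.17809.

\bibitem[QWY26]{QWY} H. Qu, J. Wang and J. Yan, \emph{Asymptotic mean action for area-preserving disk diffeomorphisms without topological horseshoes}, arXiv:2612.21656.

\end{thebibliography}

\end{document}
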